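# The Lieb–Schultz–Mattis theorem for all summable power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quantum spin systems in $d$ dimensions with a conserved charge, translation symmetry in one direction, and couplings bounded by $|x-y|^{-\alpha}$. We prove the Lieb–Schultz–Mattis theorem for every $\alpha>d$: if the charge per transverse layer is not an integer, the gap at fixed charge closes at least as a power of the system size. More generally, a gap above $r$ low-lying states forces that charge to be a multiple of $1/r$. The statement is false for $\alpha\le d$. Earlier proofs for spin-spin couplings required $\alpha>2$ in one dimension and $\alpha>\max(3d,4d-2)$ in higher dimensions. The proof uses band-limited cutoffs and concentration estimates in the many-body configuration space.

---

Symmetry and filling alone can prevent a quantum system from being a featureless insulator. Lieb, Schultz and Mattis (LSM) found the first instance of this in the spin-$\frac12$ chain [1]; see also [2]. Oshikawa [3] argued that in any dimension a unique gapped ground state requires integer filling. Hastings [4] and Nachtergaele and Sims [5] proved the higher-dimensional theorem for short-range interactions. Bachmann, Bols, De Roeck and Fraas later derived it from an index theorem that also covers degenerate ground states [6,7].

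These higher-dimensional proofs all rest on the Lieb–Robinson bound [8]. However, some prominent spin-liquid candidates are planar arrays of dipoles, whose couplings decay with exponent $\alpha=3$ [9]. For $d<\alpha<2d$, a signal can cross the system in polylogarithmic time [10], so there is no polynomial light cone in operator norm. The general theory of quasi-adiabatic continuation in [11] assumes $\alpha>3d+1$. This leaves the question of how slowly the interactions may decay before the LSM theorem fails.

We answer it for Hamiltonians

$$H=\sum_{x,y\in\Lambda}h_{xy},\qquad \|h_{xy}\|\le C_0(1+|x-y|)^{-\alpha}.\tag{1}$$

Here $\Lambda$ is a $d$-dimensional torus, and $h_{xy}$ is a Hermitian operator on the balls $B_x\cup B_y$ of a fixed radius $R$. The class (1) contains two-spin couplings, couplings between distant bonds or plaquettes, and finite-range many-body terms. No sign or smoothness condition is imposed.

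Our main result, **Theorem 1**, is the LSM theorem for all $\alpha>d$, together with Oshikawa's constraint on the ground state degeneracy. **Theorem 2** shows that the threshold is optimal. The main tool is **Theorem 3**, a light-cone approximation on low excitations of a gapped ground state. **Corollaries 4 and 5** treat half-integer spins and fractional fillings.

One step of the proof uses a device of Lemm, Rubiliani, Sigal and Zhang [12], who build on [13]. They obtain light cones for long-range bosons by showing that the terms which threaten locality stay small on the evolving state, although they are not small in norm. For this they apply recursive estimates to slowly varying collective observables, called ASTLOs (adiabatic spacetime localization observables). To absorb volume factors, they expand to an order that grows with the system, which band-limited cutoff functions make possible. We use such a band-limited expansion to control the time evolution. The rest of our argument resembles theirs in outline, but the region that must stay empty lies in the many-body configuration space, and our recursion is driven by the spectral gap.

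The closest earlier result known to us is due to Ma [14]. It concerns $SO(3)$-invariant spin systems and requires $\alpha>\max(3d,4d-2)$ for spin-spin couplings, that is, $\alpha>6$ in the plane and $\alpha>10$ in space. For couplings between rotation-invariant operators, Ma's threshold is lower by one, and it drops to zero for chains. For spin-spin couplings in chains, the theorem was known for $\alpha>2$ [14–16]. Theorem 1 is thus new in every dimension. In particular, it covers planar dipolar magnets and three-dimensional van der Waals systems.

## I. Setup and main results

Let $\Lambda=\mathbb Z_L\times\mathbb Z_{L_2}\times\dots\times\mathbb Z_{L_d}$ with $L_j\le C_0L$, equipped with the periodic maximum distance. Each site carries the space $\mathbb C^D$ and a Hermitian charge $q$ with integer spectrum. We set $Q=\sum_xq_x$ and let $T$ be the translation by the first unit vector $e_1$. Throughout, we assume (1) and

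$$[h_{xy},Q]=0,\qquad Th_{xy}T^{-1}=h_{x+e_1,y+e_1}.\tag{2}$$

Let $\mathcal H_N$ be the eigenspace $\{Q=N\}$. We write $E_1\le E_2\le\cdots$ for the eigenvalues of $H$ on $\mathcal H_N$, counted with multiplicity.

**Theorem 1** (LSM theorem). *Let $\alpha>d$ and $r\ge1$. There are $c=c(d,D,R,r)>0$ and $L_0=L_0(d,D,R,r,q,\alpha,C_0)$ such that, for $L\ge L_0$,*

$$\frac{rN}{L}\notin\mathbb Z\quad\Longrightarrow\quad E_{r+1}-E_r\le L^{-c\min(\alpha-d,1)}.\tag{3}$$

The eigenvalue $E_{r+1}$ exists: if $N/L\notin\mathbb Z$, every charge configuration is nonconstant, so $\dim\mathcal H_N\ge L$. Nothing is assumed about twisted boundary conditions, the splitting $E_r-E_1$, or the other charge sectors.

**Theorem 2** (Optimality). *Let $\alpha\ge0$ and $L\le L_j\le2L$. Consider the spin-$\frac12$ ferromagnet*

$$H=\sum_{\{x,y\},\,x\ne y}|x-y|^{-\alpha}\big(\tfrac14-\mathbf S_x\cdot\mathbf S_y\big),\qquad q=S^3+\tfrac12 .$$

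*Then $E_2-E_1\ge\frac12L^{d-\alpha}$ for every $0<N<|\Lambda|$.*

Hence Theorem 1 fails for $\alpha\le d$, and the exponent in (3) must vanish at least linearly as $\alpha\downarrow d$.

To treat $r>1$, we state the next result for a larger symmetry group. Let $\mathcal G$ be a group of unitaries on $\mathbb C^D$ that commute with $q$, and suppose it contains every $e^{i\theta q}$. An operator is *invariant* if it commutes with $u^{\otimes\Lambda}$ for all $u\in\mathcal G$. A *sector* is a joint eigenspace of the operators $u^{\otimes\Lambda}$.

We measure few-body operators in the norm

$$\|X\|_*=\inf\Big\{\sum_{Z\subset\Lambda}2^{|Z|}\|X_Z\|:\ X=\sum_ZX_Z,\ \operatorname{supp}X_Z\subset Z\Big\}.\tag{4}$$

Set

$$\kappa=2(2R+1)^d,\qquad m=D^\kappa,\qquad\delta=\frac{\min(\alpha-d,1)}{3m+3d+80}.\tag{5}$$

The large parameter $s$ is the power of two in $[L^\delta,2L^\delta)$, and $\ell=\lfloor L/s^3\rfloor$. We write $\approx$ for equality up to an error of norm at most $C_jL^{-j}$ for every $j$.

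**Theorem 3** (Light-cone approximation). *Let $\alpha>d$ and let all $h_{xy}$ be invariant. Suppose that on a sector $\mathcal K$, the lowest eigenvalue $E$ of $H$ is simple and has a gap of at least $L^{-\delta}$ above it. For large $L$, there are invariant Hermitian operators $H_{\rm g}$ and $H_{\rm s}$, commuting with $T$, with the following properties.*

*(i) $\|H-E-H_{\rm g}\|\le2s^{-2}$. On $\mathcal K$, the operator $H_{\rm g}$ has a unique normalized ground state $\Psi$, with energy $0$ and gap at least $1/(2s)$.*

*(ii) Up to a constant, $H_{\rm s}$ is a translation-covariant sum of invariant Hermitian terms on sets $B_x\cup B_y$ with $|x_1-y_1|\le\ell$. The norms of the terms containing any given site have a sum bounded uniformly in $L$.*

*(iii) Uniformly in $|t|\le s^2$ and in invariant $A$ with $\|A\|_*\le L^{d+1}$,*

$$(H_{\rm g}-H_{\rm s})e^{itH_{\rm g}}A\Psi\approx0,\qquad e^{itH_{\rm s}}Ae^{-itH_{\rm s}}\Psi\approx e^{itH_{\rm g}}A\Psi.\tag{6}$$

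Thus $H_{\rm g}$ is gapped, $H_{\rm s}$ has range much smaller than $L$, and the two act alike on the relevant vectors for times much longer than the inverse gap. We do not claim that $H_{\rm s}$ is gapped.

## II. Applications

*a. Half-integer spins.* A site may represent a whole unit cell, so the following includes spin-$\frac12$ magnets on the triangular and kagome lattices.

**Corollary 4.** *Let $\alpha>d$, and suppose that the spin component $S^3$ of a site has spectrum in $\mathbb Z+\frac12$. Assume (2) with $q=S^3+\frac12$, and assume that $H$ is invariant under the spin rotation by $\pi$ about the first axis. If $L_2\cdots L_d$ is odd and $L$ is large, the two lowest eigenvalues of $H$ on the full Hilbert space differ by at most $L^{-c\min(\alpha-d,1)}$.*

Indeed, a unique ground state has total $S^3$ equal to zero. Then $N/L=\frac12L_2\cdots L_d$, and Theorem 1 applies with $r=1$.

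*b. Fractional filling.* Summing (3) over $r<r_0$ gives the degeneracy predicted in [3].

**Corollary 5.** *Let $\alpha>d$ and fix $r_0$. There is $\delta'>0$ such that, for large $L$, we have $E_{r_0}-E_1\le L^{-\delta'}$ whenever $N/L$ has denominator $r_0$ in lowest terms.*

This constrains magnetization plateaus. It also constrains Mott insulators of bosons with bounded occupation, long-range hopping and long-range interactions.

## III. Key steps in the proofs

Complete proofs of Theorems 1 and 3 are given in the Supplemental Material. Theorem 2 is proved here.

*a. Theorem 3.* The bonds longer than $\ell$ may have total norm of order $L^{2d-\alpha}$ or more. A central limit heuristic suggests that, once mean fields are removed, they fluctuate only on the scale $L^{d-\alpha}$, up to powers of $s$. Chen and Lucas used this difference of scales at infinite temperature [17].

To establish it in the ground state, we use coherent states to turn that state into a probability measure. Slowly varying invariant functions then obey a recursive estimate. The slope of a function is defined in Section B of the supplement.

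**Proposition 6** (Recursive moment estimate). *Assume the hypotheses of Theorem 3. Let $f$ be a real invariant function with slope $v$ and $\|f\|_*\le2L^{d+1}$. Then, for every integer $k\ge1$,*

$$\|f\|_{2k}^2\le\|f\|_k^2+Csk^3\log L\,\|v\|_{2k}^2.\tag{7}$$

A gap in one sector does not directly control charged observables, so we must allow for condensates. We show that at most $m$ modes can condense. We then replace the long bonds by short ones that act identically on these modes. Iterating (7) to order $s^{14}$ shows that the difference is small outside a region of configuration space of probability at most $4^{-s^{14}}$.

It remains to show that the time evolution does not populate this region. We approximate the propagator by a band-limited function of $\sqrt{H_{\rm g}}$ and expand it to order $s^{11}$. An expansion of this order changes too few sites to reach the region.

*b. Theorem 1.* Theorem 3 shows that the charge of a slab fluctuates only near its two boundaries. Inserting a flux quantum as in [4,6] then yields a second state of low energy. For $r>1$, we apply this argument to the antisymmetric subspace of $r$ copies of the system.

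*c. Theorem 2.* Put $V=|\Lambda|$. Each term of $H$ is nonnegative and $|x-y|\le L$, so

$$H\ge\tfrac12L^{-\alpha}\big[\tfrac V2\big(\tfrac V2+1\big)-\mathbf S_{\rm tot}^2\big].$$

Both sides annihilate the unique permutation-symmetric vector in $\mathcal H_N$. On its orthogonal complement the total spin is at most $V/2-1$, so the bracket is at least $V\ge L^d$. ∎

## IV. Conclusions

For the Hamiltonians (1), the LSM theorem at fixed charge holds exactly when the power law is summable. This includes a range of $\alpha$ with no polynomial light cone in operator norm.

We have not optimized the exponent in (3). For finite-range interactions, it is much weaker than the bound $C\log L/L$ of [4,5]. The ferromagnet of Theorem 2 has ground states in all charge sectors, so it does not decide whether Corollary 4 extends to some $\alpha\le d$. Fermionic hopping and interactions among three or more distant clusters are not treated here.

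---

# Supplemental Material

Here we prove Theorem 3 and the following statement, from which Theorem 1 follows.

**Theorem S1.** *Under the hypotheses of Theorem 3, let $N$ be the value of $Q$ on $\mathcal K$. If $L$ is large, then $N/L\in\mathbb Z$.*

**Proof outline.** We first construct an operator $W$ such that $H-W$ has range about $\ell$ and $W$ is small on few-body excitations of the ground state. Up to a constant, $H_{\rm s}=H-W$. The operator $H_{\rm g}$ is obtained by subtracting only the part of $W$ with small eigenvalues. We then show that the ground state and the dynamics of $H_{\rm g}$ produce only few-body excitations, so that the two Hamiltonians cannot be told apart.

Besides the band-limited expansion of [12], we use several known devices:

- energy bounds for few-body operators [18];
- coherent-state symbols [19];
- the passage from a Poincaré inequality to moment bounds [20], and its second-order version for quadratic forms [21];
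- the cosine representation of functions of a positive operator [23].

Concentration of additive observables in gapped ground states, and approximation by few-body operators, were studied in [22]. The final flux insertion follows [4,6].

**Organization.** Section A fixes the tools. Section B proves Proposition 6. Section C constructs $W$, and Section D proves Theorem 3. Section E proves Theorems S1 and 1.

## A. Preliminaries

We assume the hypotheses of Theorem 3. Decreasing $\alpha$ if necessary, we take $d<\alpha\le d+1$. We subtract $E$ from $H$, so that the normalized ground state $\Omega\in\mathcal K$ satisfies $H\Omega=0$. The gap on $\mathcal K$ is at least $1/s$, and $\Omega$ is an eigenvector of $T$.

Constants $C,c>0$ depend only on $d,D,R,q,\alpha,C_0$, and $L$ is always large. We write $V=|\Lambda|\le CL^d$ and use freely that $\log L=o(s)$.

### 1. Few-body operators

The norm (4) is submultiplicative and dominates the operator norm. Each set $Z_{xy}=B_x\cup B_y$ has at most $\kappa$ sites. Since $\alpha>d$, there is a constant $g_0$ such that

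$$\sum_{x,y:\ z\in Z_{xy}}\|h_{xy}\|\le g_0\qquad\text{for all }z\in\Lambda.\tag{S1}$$

**Lemma S2.** *Let $\beta=1/(4g_0\kappa)$. Then $\|e^{\pm\beta H}Xe^{\mp\beta H}\|\le\|X\|_*$. If $X$ is invariant and $\|X\|_*\le e^n$ with $n\ge1$, then*

$$\|HX\Omega\|\le Cn\|X\Omega\|+1.\tag{S2}$$

*Proof.* Each commutator with a term of $H$ adds at most $\kappa$ sites to the support. Therefore

$$\|\mathrm{ad}_H^jX_Z\|\le(2g_0)^j\|X_Z\|\prod_{i=0}^{j-1}(|Z|+i\kappa).$$

Multiplying by $\beta^j/j!$ and summing gives $(1-2g_0\kappa\beta)^{-|Z|/\kappa}\|X_Z\|\le2^{|Z|}\|X_Z\|$. This proves the first claim.

In particular, $\|e^{\beta H}X\Omega\|\le e^n$. The vector $X\Omega$ lies in $\mathcal K$, where $H\ge0$. Splitting its spectral decomposition at energy $Cn$ gives (S2). ∎

### 2. Coherent states

Let $\mathbb S$ be the unit sphere of $\mathbb C^D$, with the uniform measure of total mass $D$. Put $\Sigma=\mathbb S^\Lambda$. The map $\psi\mapsto\langle\bigotimes_x\sigma_x,\psi\rangle$ embeds the spin Hilbert space isometrically in $L^2(\Sigma)$, and we identify that space with its image. The orthogonal projection onto the image is a product $\Pi=\prod_x\Pi_x$ of one-site projections.

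The group $\mathcal G$ and the translations act on $\Sigma$ compatibly with this embedding. The probability measure

$$d\mu=|\Omega(\sigma)|^2d\sigma$$

is invariant under $\mathcal G$ and $T$. Expectations $\mathbb E$, variances, and the norms $\|\cdot\|_k$ of functions refer to $\mu$. A function is *invariant* if it is unchanged by $\mathcal G$. All functions to which we apply the estimates below are continuous, and $\|f\|_*$ is the norm (4) of the multiplication operator on $L^2(\Sigma)$.

A one-site operator $O$ equals $\Pi o\Pi$ for the symbol

$$o(\sigma)=(D+1)\langle\sigma,O\sigma\rangle-\operatorname{Tr}O.$$

Taking tensor products assigns a symbol to every operator. This assignment is linear and covariant, preserves supports, and maps Hermitian operators to real functions.

Choose a Hermitian, Hilbert–Schmidt orthonormal basis $(O^a)$ of the operators on $B_0$. It has at most $m$ elements, and we pad it with zeros to have exactly $m$. The symbols of the translates $O_x^a$ form a vector $o_x(\sigma)\in\mathbb R^m$ with $|o_x|\le C$. The group $\mathcal G$ acts on $o_x$ by orthogonal matrices independent of $x$.

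An operator $X_Z$ supported in $Z$ extends to an operator $\hat X_Z$ on $L^2(\Sigma)$ with the same norm. It acts as $X_Z\prod_{z\in Z}\Pi_z$ on the variables in $Z$ and as the identity on the others. Extending $H$ term by term, and keeping its constant, gives an operator $\hat H$. It commutes with $\Pi$ and equals $H$ on the range of $\Pi$. The first claim of Lemma S2 holds for $\hat H$, with the same proof.

## B. Recursive estimate for slowly varying observables

A function $v\ge1$ on $\Sigma$ is a *slope* of $f$ if there are numbers $\theta_x\ge0$ with $\sum_x\theta_x^2\le1$ such that

$$|f(\sigma')-f(\sigma)|\le v(\sigma)\,\theta(Z),\qquad\theta(Z):=\sum_{x\in Z}\theta_x,$$

whenever $\sigma$ and $\sigma'$ agree outside a set $Z$ with $|Z|\le\kappa$.

**Lemma S3.** *If $f$ is real and invariant, has slope $v$, and satisfies $\|f\|_*\le e^n$ with $n\ge1$, then $\operatorname{Var}f\le Csn\,\mathbb Ev^2$.*

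*Proof.* Put $\varphi=(1-\Pi)f\Omega$. The vector $\Pi f\Omega$ lies in $\mathcal K$, and its component along $\Omega$ is $\mathbb Ef$. The gap gives

$$\operatorname{Var}f\le\|\varphi\|^2+s\langle\Pi f\Omega,H\Pi f\Omega\rangle=\|\varphi\|^2+s\langle f\Omega,\hat Hf\Omega\rangle-s\langle\varphi,\hat H\varphi\rangle.\tag{S3}$$

We estimate the three terms in turn.

Let $f_x$ be $f$ with $\sigma_x$ frozen at a fixed value. Then $(1-\Pi_x)f_x\Omega=0$. Since $1-\Pi\le\sum_x(1-\Pi_x)$,

$$\|\varphi\|^2\le\sum_x\|(f-f_x)\Omega\|^2\le\mathbb Ev^2.$$

Since $\hat H\Omega=0$, we have $\langle f\Omega,\hat Hf\Omega\rangle=\frac12\sum_{x,y}\langle\Omega,[f,[\hat h_{xy},f]]\Omega\rangle$. Fix the variables outside $Z_{xy}$. On the resulting fiber, the double commutator has norm at most $4\|h_{xy}\|(\operatorname{osc}f)^2$. The oscillation is at most $2v(\sigma)\theta(Z_{xy})$ for every $\sigma$ in the fiber. Integrating over the fibers and using (S1) gives

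$$\langle f\Omega,\hat Hf\Omega\rangle\le8\sum_{x,y}\|h_{xy}\|\,\theta(Z_{xy})^2\,\mathbb Ev^2\le8\kappa g_0\,\mathbb Ev^2.$$

Finally, $\|e^{-\beta\hat H}\varphi\|\le\|e^{-\beta\hat H}f\Omega\|\le e^n$ by Lemma S2. For all real $\lambda$, we have $\beta\lambda\le2n+e^{2\beta\lambda-2n}$. Applying this to the operator $-\hat H$ gives

$$-\beta\langle\varphi,\hat H\varphi\rangle\le2n\|\varphi\|^2+1.$$

Inserting the three bounds in (S3) and using $v\ge1$ proves the lemma. ∎

*Proof of Proposition 6.* The function $f^k$ has slope $k(|f|+\kappa v)^{k-1}v$, and $\|f^k\|_*\le L^{Ck}$. Put $a=\|f\|_{2k}$ and $b=\|v\|_{2k}$. Lemma S3 and Hölder's inequality give

$$a^{2k}\le\|f\|_k^{2k}+Csk^3\log L\,(a+\kappa b)^{2k-2}b^2.$$

If $a\le k\kappa b$, then (7) is immediate. Otherwise $(a+\kappa b)^{2k-2}\le e^2a^{2k-2}$. Since $\|f\|_k\le a$, division by $a^{2k-2}$ gives (7). ∎

Now let $f$ be invariant, with slope $v$ and $\|f\|_*\le L^{d+1}$. Apply (7) to $f-\mathbb Ef$ along the powers of two, starting from Lemma S3. For complex $f$, treat the real and imaginary parts separately. We obtain

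$$\|f-\mathbb Ef\|_k\le sk^2\|v\|_k,\qquad k=2,4,8,\dots\tag{S4}$$

## C. Removing the long bonds

### 1. Exceptional modes

For $g\in\ell^2(\Lambda)$, define the collective observable $F_g=\sum_x\bar g_xo_x$, with values in $\mathbb C^m$. Let $\mathsf S$ be the shift by $e_1$ on $\ell^2(\Lambda)$. Its eigenvalues are the $L$-th roots of unity.

**Lemma S4.** *There is a set $\mathcal E$ of at most $m$ eigenvalues of $\mathsf S$ with the following property. If $g$ is orthogonal to the corresponding eigenspaces, then*

$$\|F_g\|_k\le Csk^2\|g\|_{\ell^2},\qquad k=2,4,8,\dots$$

*Proof.* The real matrix $\Gamma_{xy}=\mathbb E\,o_x\cdot o_y$ is positive semidefinite and commutes with $\mathsf S$. Choose a joint orthonormal eigenbasis $g_1,g_2,\dots$, with $\Gamma$-eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

For unit vectors $g,g'$, the scalar function $\langle F_g,F_{g'}\rangle$ is invariant, has mean $\langle g',\Gamma g\rangle$, and has $*$-norm at most $CV$. It has slope $C(1+|F_g|+|F_{g'}|)$, with $\theta_z$ proportional to $\sum_{x\in B_z}(|g_x|+|g'_x|)$.

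Suppose $\lambda_{m+1}\ge1$. By (S4), for $i,j\le m+1$,

$$\Big\|\frac{\langle F_{g_i},F_{g_j}\rangle}{\sqrt{\lambda_i\lambda_j}}-\delta_{ij}\Big\|_2\le\frac{Cs}{\sqrt{\lambda_{m+1}}}.$$

The Gram matrix of $m+1$ vectors in $\mathbb C^m$ is singular. Its Hilbert–Schmidt distance from the identity is therefore at least one, at every $\sigma$. It follows that $\lambda_{m+1}\le Cs^2$.

Let $\mathcal E$ consist of the $\mathsf S$-eigenvalues of $g_1,\dots,g_m$. A unit vector $g$ as in the statement has $\mathbb E|F_g|^2\le Cs^2$. Applying (S4) to $|F_g|^2$ gives

$$\|F_g\|_{2k}^2\le Cs^2+Csk^2(1+\|F_g\|_{2k}),$$

which implies the claim. ∎

### 2. Interpolation by short bonds

Let $\xi=(o_x^a)\in\ell^2(\Lambda)\otimes\mathbb C^m$. If $|x_1-y_1|>\ell$, the balls $B_x$ and $B_y$ are disjoint, so $h_{xy}$ has a unique expansion in the nonzero products $O_x^aO_y^b$. After symmetrizing the coefficients, we obtain

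$$\sum_{|x_1-y_1|>\ell}h_{xy}=\Pi\langle\xi,J\xi\rangle\Pi.$$

The matrix $J$ is real symmetric, has entries bounded by $C\ell^{-\alpha}$, and commutes with $\mathsf S$ and with the action of $\mathcal G$. Set $\eta=s^{-70}$.

**Lemma S5.** *There is a Hermitian matrix $M$, commuting with $\mathsf S$ and $\mathcal G$, such that:*

*(a) $M_{xy}=0$ for $|x_1-y_1|>\ell$;*

*(b) $\Delta:=J-M$ vanishes on the eigenspaces of $\mathsf S\otimes1$ with eigenvalues in $\mathcal E$;*

*(c) all entries of $M$ and $\Delta$ are bounded by $\eta/V$.*

*Proof.* Put $\ell'=\lfloor\ell/m\rfloor$. For distinct $z,z'\in\mathcal E$, let $\vartheta\in[2\pi/L,\pi]$ be their angular distance, and put $j(z,z')=\min(\ell',\lfloor\pi/\vartheta\rfloor)$. With $j=j(z,z')$, we then have $|z^j-z'^j|\ge c\ell/L$. Define

$$p_z(\zeta)=\frac1{\ell'}\sum_{i=0}^{\ell'-1}(\zeta/z)^i\prod_{z'\in\mathcal E\setminus\{z\}}\frac{\zeta^{j(z,z')}-z'^{\,j(z,z')}}{z^{j(z,z')}-z'^{\,j(z,z')}}.$$

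This polynomial has degree at most $\ell$ and coefficients bounded by $C\ell^{-1}(L/\ell)^{m-1}$. It equals one at $z$ and zero on the rest of $\mathcal E$.

Write $J=\sum_{i\in\mathbb Z_L}J_i\mathsf S^i$, where $J_i$ acts only on the transverse coordinates and on $\mathbb C^m$. The matrices $\hat J(z)=\sum_iJ_iz^i$ are Hermitian, commute with $\mathcal G$, and have entries bounded by $CL\ell^{-\alpha}$.

Let $M$ be the Hermitian part of $\sum_{z\in\mathcal E}\hat J(z)p_z(\mathsf S)$. Properties (a) and (b) hold by construction. By (5), the entries of $J$ and $M$ are at most

$$C(L/\ell)^m\ell^{-\alpha}\le CV^{-1}s^{3m+3d+3}L^{d-\alpha}\le CV^{-1}s^{-77}.$$

This proves (c). ∎

Define

$$w=\langle\xi,\Delta\xi\rangle-\mathbb E\langle\xi,\Delta\xi\rangle,\qquad W=\Pi w\Pi.\tag{S5}$$

The operator $W$ is Hermitian and invariant, commutes with $T$, and satisfies $\|W\|_*\le CV$.

Up to a constant, $H-W$ is the sum over $|x_1-y_1|\le\ell$ of the terms

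$$h_{xy}+\Pi\operatorname{Re}\langle o_x,M_{xy}o_y\rangle\Pi.$$

By (S1) and Lemma S5(c), it has the properties listed in Theorem 3(ii).

### 3. The remainder on few-body excitations

Split $W=W_0+Y$, where $W_0=W\mathbf 1(|W|\le s^{-2})$.

**Proposition S6.** *For every operator $X$,*

$$\|YX\Omega\|\le e^{-s^{13}}\|X\|_*.\tag{S6}$$

*Proof.* 1. We first find a region of $\Sigma$ where $w$ is small. Let

$$G=1+\eta^{-1}V^{1/2}\max_i|(\Delta\xi)_i|.$$

Changing one site changes a bounded number of components of $\xi$, each by a bounded amount. By Lemma S5(c), a change on a set $Z$ with $|Z|\le\kappa$ satisfies

$$|G(\sigma')-G(\sigma)|\le C|Z|V^{-1/2},\qquad|w(\sigma')-w(\sigma)|\le C|Z|\,\eta V^{-1/2}G(\sigma).\tag{S7}$$

Thus $w/\eta$ has slope $CG$, with $\theta_x=V^{-1/2}$. Also $\|w/\eta\|_*\le CV$.

Each $(\Delta\xi)_i$ is a sum of $m$ components of observables $F_g$ with $\|g\|_{\ell^2}\le\eta V^{-1/2}$. By Lemma S5(b), these $g$ satisfy the hypothesis of Lemma S4. Take $k=s^{14}$, so that $(mV)^{1/k}\le2$. Lemma S4 and then (S4) give

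$$\|G\|_k\le Csk^2,\qquad\|w\|_k\le C\eta s^2k^4.$$

By Markov's inequality, the set $\mathcal X=\{G\le8\|G\|_k,\ |w|\le8\|w\|_k\}$ satisfies $\mu(\mathcal X^c)\le4^{-k}$.

Let $\mathcal X_k$ consist of the configurations that differ from a point of $\mathcal X$ on at most $k$ sites. Apply (S7) one site at a time. On $\mathcal X_k$, we obtain $G\le Csk^2$ and

$$|w|\le C\eta s^2k^4=Cs^{-12}\le\tfrac12s^{-2}.$$

2. Next we show that $X\Omega$ is concentrated on $\mathcal X_k$. If $|Z|\le k$, then $\mathbf 1_{\mathcal X_k^c}\hat X_Z\mathbf 1_{\mathcal X}=0$, and hence

$$\|\mathbf 1_{\mathcal X_k^c}X_Z\Omega\|\le2^{-k}\|X_Z\|.$$

If $|Z|>k$, we use $\|X_Z\|\le2^{-k}2^{|Z|}\|X_Z\|$. Summing over $Z$ gives $\|\mathbf 1_{\mathcal X_k^c}X\Omega\|\le2^{-k}\|X\|_*$. Since $|w|\le CV$ everywhere,

$$\|WX\Omega\|\le\|wX\Omega\|\le\tfrac12s^{-2}\|X\Omega\|+CV2^{-k}\|X\|_*.\tag{S8}$$

3. Apply (S8) to $X,WX,\dots,W^{j-1}X$. The result is

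$$\|W^jX\Omega\|\le\big((2s^2)^{-j}+L^{Cj}2^{-k}\big)\|X\|_*.$$

The spectral theorem gives $\|Y\psi\|\le s^{2j}\|W^j\psi\|$ for $j\ge1$. Therefore

$$\|YX\Omega\|\le(2^{-j}+L^{Cj}2^{-k})\|X\|_*.$$

The choice $j=2s^{13}$ proves (S6). ∎

## D. Control of the time evolution

Let $E'$ be the lowest eigenvalue of $H-W_0$ on $\mathcal K$, so that $|E'|\le s^{-2}$. Set

$$H_{\rm g}=H-W_0-E',\qquad H_{\rm s}=H-W-E'=H_{\rm g}-Y.$$

Theorem 3(i) follows from the min-max principle, and (ii) was checked after (S5). Since $\langle\Omega,H_{\rm g}\Omega\rangle\le2s^{-2}$, we also have $|\langle\Psi,\Omega\rangle|^2\ge1-4/s$. The norms $\|H_{\rm g}\|$, $\|Y\|$ and $\|H_{\rm s}\|_*$ are at most $L^C$.

Say that a vector has *order $n$* if it equals $X\Omega$ for an invariant $X$ with $\|X\|_*\le e^n$. Such vectors lie in $\mathcal K$, where $H_{\rm g}\ge0$.

### 1. Band-limited functions of the Hamiltonian

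**Lemma S7.** *Let $n$ be an integer with $s\le n\le s^{11}$. Let $\psi$ have order $n$ and satisfy $\|\psi\|\le L^C$.*

*(a) For $j\le n$, we have $\|H_{\rm g}^j\psi\|\le L^C(Cn\log L)^j$.*

*(b) Let $\phi(\lambda)=\int_{-\tau}^\tau\hat\phi(u)\cos(u\sqrt\lambda)\,du$, with $\|\hat\phi\|_{L^1}\le L^C$ and $\tau^2\le n/s$. Then $\phi(H_{\rm g})\psi\approx\psi'$ for a vector $\psi'$ of order $Cn\log L$.*

*Proof.* For $j\le n$, the vector $\psi_j=H_{\rm s}^j\psi$ has order $Cn\log L\le s^{12}$. By (S6),

$$\|H_{\rm g}^j\psi-\psi_j\|\le\sum_{i<j}\|H_{\rm g}\|^{j-1-i}\|Y\psi_i\|\le e^{-s^{12}}.\tag{S9}$$

Write $H_{\rm s}=H-W_0-E'-Y$. Then (S2) and (S6) give

$$\|\psi_{j+1}\|\le Cn\log L\,(\|\psi_j\|+1).$$

Iterating this and using (S9) proves (a).

For (b), let $p$ be the polynomial of degree less than $n$ obtained by truncating the Taylor series of the cosine. The absolute values of its coefficients sum to at most $L^Ce^\tau$. For every $\lambda\ge0$,

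$$|\phi(\lambda)-p(\lambda)|\le L^C\frac{\tau^{2n}\lambda^n}{(2n)!}.$$

Part (a) and $(2n)!\ge(2n/e)^{2n}$ now yield

$$\|(\phi-p)(H_{\rm g})\psi\|\le L^C\Big(\frac{C\tau^2\log L}{n}\Big)^n\le L^C2^{-n}\approx0.$$

By (S9), $p(H_{\rm g})\psi\approx p(H_{\rm s})\psi$. The last vector has order $Cn\log L$, by submultiplicativity of (4). ∎

### 2. Proof of Theorem 3(iii)

We first approximate $\Psi$. Fix an even function $\varphi_0\in C_c^\infty(-1,1)$ with integral one, and put

$$\phi(\lambda)=\int\varphi_0(u)\cos(su\sqrt\lambda)\,du.$$

Then $\phi(0)=1$, and $\phi(\lambda)\approx0$ uniformly for $\lambda\ge1/(2s)$. Hence $\phi(H_{\rm g})\Omega\approx\langle\Psi,\Omega\rangle\Psi$.

Lemma S7(b), with $\tau=s$ and $n=s^3$, shows that $\Psi$ is approximated by a vector of order $Cs^3\log L$. For $A$ as in the theorem, it follows that $A\Psi\approx\psi$, where $\psi$ has order $s^4$ and $\|\psi\|\le L^C$.

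Next, fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For each fixed $j$, Lemma S7(a) gives

$$\|(1-\chi(H_{\rm g}/s^5))\psi\|\le L^C(C\log L/s)^j.$$

Thus $e^{itH_{\rm g}}A\Psi\approx\phi_t(H_{\rm g})\psi$, where $\phi_t(\lambda)=e^{it\lambda}\chi(\lambda/s^5)$.

Let $|t|\le s^2$. The even function $x\mapsto\phi_t(x^2)$ is supported in $|x|\le2s^{5/2}$, and its $j$-th derivative is bounded by $C_js^{9j/2}$. Its Fourier transform at $u$ is therefore bounded by

$$C_js^{5/2}\min\{1,(s^{9/2}/|u|)^j\}.$$

Restricting the Fourier transform to $|u|\le s^5$ changes the function by an amount $\approx0$, uniformly. Lemma S7(b), with $\tau=s^5$ and $n=s^{11}$, now shows that

$$e^{itH_{\rm g}}A\Psi\approx\text{a vector of order }s^{12}.$$

By (S6), $Ye^{itH_{\rm g}}A\Psi\approx0$. This is the first claim in (6).

Duhamel's formula,

$$e^{itH_{\rm g}}-e^{itH_{\rm s}}=i\int_0^te^{i(t-u)H_{\rm s}}Ye^{iuH_{\rm g}}\,du,$$

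then gives $e^{itH_{\rm s}}A\Psi\approx e^{itH_{\rm g}}A\Psi$. The case $A=1$ gives $e^{-itH_{\rm s}}\Psi\approx\Psi$. Together, these prove the second claim. ∎

## E. Main result

Write $(i,j]$ for the slab $\{x:i<x_1\le j\}$ and $Q_{(i,j]}$ for its charge. Put $\nu=N/L$ and $a=\lfloor L/10\rfloor$. The vector $\Psi$ is an eigenvector of $T$, so every layer has mean charge $\nu$ in $\Psi$.

### 1. Charge fluctuates near the boundary

We use the Lieb–Robinson bound in the following form [8,24]. Suppose that a Hamiltonian $\sum_Zh_Z$ on a finite metric space satisfies

$$\sum_{Z\ni x}|Z|\,\|h_Z\|e^{\operatorname{diam}Z}\le v_0\qquad\text{for all }x.$$

Then operators $A,A'$ with disjoint supports $X,X'$ obey

$$\|[A(t),A']\|\le2|X|\,\|A\|\|A'\|\,e^{2v_0|t|-\operatorname{dist}(X,X')}.\tag{S10}$$

By Theorem 3(ii), this applies to $H_{\rm s}$ with $v_0\le C$, if distinct sites are assigned the distance $1+|x_1-y_1|/\ell$.

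**Lemma S8.** *There is an invariant Hermitian operator $K_0$, supported in $(-a,a]$, whose translates $K_j=T^jK_0T^{-j}$ satisfy*

$$(Q_{(i,j]}-K_i+K_j)\Psi\approx(j-i)\nu\Psi,\qquad0\le i<j<L.\tag{S11}$$

*Proof.* Let $H_{\rm s}^{(b)}$ be the sum of the terms of $H_{\rm s}$ whose sets $B_x\cup B_y$ lie in $(-b,b]$. Define the currents

$$I_0=i[Q_{(0,2\ell]},H_{\rm s}^{(2\ell)}],\qquad I_1=TI_0T^{-1}.$$

They are invariant and Hermitian, with $*$-norm at most $CV$. Every term of $H_{\rm s}$ conserves charge and spans at most $\ell+2R+1$ layers. Checking term by term gives the continuity equation $I_0-I_1=i[Q_{(0,1]},H_{\rm s}]$. The first relation in (6), at $t=0$, then gives

$$(I_0-I_1)\Psi\approx-iH_{\rm g}Q_{(0,1]}\Psi.\tag{S12}$$

We use the usual quasi-adiabatic filter [25]. Let $\zeta$ be real, smooth and even, vanishing near zero and equal to one outside $(-\frac12,\frac12)$. Define the real function $\Theta$ by

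$$\hat\Theta(\lambda):=\int\Theta(t)e^{it\lambda}\,dt=i\zeta(s\lambda)/\lambda.$$

It satisfies $|\Theta(t)|\le C_j(1+|t|/s)^{-j}$ for every $j$. Set

$$K_0=\int_{-s^2}^{s^2}\Theta(t)\,e^{itH_{\rm s}^{(a)}}I_0e^{-itH_{\rm s}^{(a)}}\,dt.$$

The terms omitted from $H_{\rm s}^{(a)}$ are at least $L/20$ layers away from the support of $I_0$. By Duhamel's formula and (S10), replacing $H_{\rm s}^{(a)}$ by $H_{\rm s}$ costs at most $L^Ce^{Cs^2-s^3/20}\approx0$. The second relation in (6) and the decay of $\Theta$ now give

$$K_j\Psi\approx\hat\Theta(H_{\rm g})I_j\Psi,\qquad j=0,1.$$

Combining this with (S12) and the gap of $H_{\rm g}$, we find

$$(K_0-K_1)\Psi\approx\zeta(sH_{\rm g})Q_{(0,1]}\Psi=(Q_{(0,1]}-\nu)\Psi.$$

Translating this relation and summing over layers proves (S11). ∎

### 2. Proof of Theorem S1

Define the invariant unitaries

$$U_j=\exp\big(2\pi i(Q_{(j,j+a]}-K_j)\big)=T^jU_0T^{-j}.$$

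Each $U_j$ is supported in $(j-a,j+a]$. For $l\in\{0,1\}$ and $j=\lfloor L/2\rfloor$, write

$$Q_{(l,j]}-K_l+K_j=(Q_{(l,l+a]}-K_l)+Q_{(l+a,j+a]}-(Q_{(j,j+a]}-K_j).$$

The three summands commute. Indeed, the support of the first is disjoint from those of the others, and the third conserves the charge of $(l+a,j+a]$. The middle summand has integer spectrum.

Exponentiating (S11) therefore gives $U_j^*U_l\Psi\approx e^{2\pi i(j-l)\nu}\Psi$. Comparing $l=0$ with $l=1$, we obtain $U_1\Psi\approx e^{-2\pi i\nu}U_0\Psi$. Put $\Phi=U_0\Psi\in\mathcal K$. By translation,

$$U_j\Psi\approx e^{-2\pi ij\nu}\Phi,\qquad0\le j<L.\tag{S13}$$

Suppose that $\nu\notin\mathbb Z$. Then $|1-e^{-2\pi i\nu}|\ge4/L$. Since $\langle\Psi,U_1\Psi\rangle=\langle\Psi,U_0\Psi\rangle$, relation (S13) implies $\langle\Psi,\Phi\rangle\approx0$. The gap of $H_{\rm g}$ gives

$$\langle\Phi,H_{\rm g}\Phi\rangle\ge\frac1{3s}.\tag{S14}$$

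On the other hand, for every pair $x,y$, some slab $(j-a,j+a]$ misses $B_x\cup B_y$. For that $j$, the operators $U_j$ and $h_{xy}$ commute. By (S13),

$$\langle\Phi,h_{xy}\Phi\rangle\approx\langle\Psi,h_{xy}\Psi\rangle.$$

Summing over the $V^2$ pairs gives $\langle\Phi,H\Phi\rangle\approx\langle\Psi,H\Psi\rangle$. By Theorem 3(i), it follows that $\langle\Phi,H_{\rm g}\Phi\rangle\le5s^{-2}$. This contradicts (S14) for large $L$. Hence $\nu\in\mathbb Z$. ∎

### 3. Proof of Theorem 1

Take $r$ copies of the system on the same torus. The new on-site space is $(\mathbb C^D)^{\otimes r}$, the couplings are $\sum_{i=1}^rh_{xy}^{(i)}$, and the charge is $\sum_{i=1}^rq^{(i)}$. Conditions (1) and (2) hold with $D^r$ and $rC_0$ in place of $D$ and $C_0$.

Let $\mathcal G$ be generated by the rotations $e^{i\theta q^{(i)}}$ and the permutations of the copies. All couplings are invariant. The space $\mathcal K=\bigwedge^r\mathcal H_N$ is a sector, and its charge is $rN$.

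The two lowest eigenvalues of the new Hamiltonian on $\mathcal K$ are

$$E_1+\dots+E_r\qquad\text{and}\qquad E_1+\dots+E_{r-1}+E_{r+1}.$$

Their difference is $E_{r+1}-E_r$. Let $\delta$ be given by (5), with $D^r$ in place of $D$. If $E_{r+1}-E_r\ge L^{-\delta}$ and $L$ is large, Theorem S1 gives $rN/L\in\mathbb Z$. This proves (3), with $c=(3D^{r\kappa}+3d+80)^{-1}$. ∎
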